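\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newcommand{\Er}{\mathrm{E}}
\newcommand{\Prb}{\mathrm{P}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Act}{\mathsf{A}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\iso}{iso}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

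\begin{document}

\title{A least-action principle for the tails of permutation statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the tails of permutation statistics of every order, with values in any normed space and with no assumption on the coefficients. Give each transposition an independent random price. Then minus the logarithm of the probability of exceeding $t$ is the least cost at which a typical permutation can be moved to level $t$. This holds at all probability levels, up to a factor $1+\delta$ and an additive constant in the exponent, and a constant factor in $t$. Consequences include a two-sided combinatorial Hanson--Wright inequality, a deterministic formula for positive semidefinite double-indexed statistics, a Khintchine--Kahane inequality on the symmetric group, and two-sided tail estimates for U-statistics.
\end{abstract}

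\section{Introduction}

Fix an integer $N\ge2$, put $[N]=\{1,\dots,N\}$, and draw $\pi$ uniformly from the symmetric group $\cS_N$. A map $f$ from $\cS_N$ into a real normed space is a \emph{permutation statistic of order $d$} if
\begin{equation}\label{eq:f}
f(\sigma)=\sum_{i_1,\dots,i_d\in[N]}w\big(i_1,\dots,i_d,\sigma(i_1),\dots,\sigma(i_d)\big)
\end{equation}
for some array $w$. Nothing is assumed about $w$. Lower orders and constants are included, so $f$ may be centered at its mean or at any other point. In the real case, $d=1$ gives the statistic of \citet{Hoe}, and $d=2$ gives the double-indexed permutation statistic (DIPS)
\[
Q_w=Q_w(\pi)=\sum_{i,j\in[N]}w\big(i,j,\pi(i),\pi(j)\big).
\]

We describe the tail of $\|f(\pi)\|$ through a local search. Let $\cE$ be the set of two-element subsets of $[N]$, called pairs, and let $\tau_s$ be the transposition of $s\in\cE$. A \emph{matching} is a set $S$ of disjoint pairs, and $\tau_S=\prod_{s\in S}\tau_s$. A \emph{move} is a vector $x\in[0,1]^{\cE}$ whose support is a matching. Its outcome from $\sigma$ is
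\[
F_\sigma(x)=\Er f(\sigma\tau_A),\qquad\text{where $A$ contains each pair $s$ independently with probability $x_s$.}
\]
Let $(U_s)_{s\in\cE}$ be independent, uniform on $[0,1]$, and independent of $\pi$. Define the \emph{price} of a pair and the \emph{action} of a move by
\[
\kappa_s=\log_+(NU_s),\qquad \Act(x)=\sum_{s\in\supp x}\big(x_s^2+\kappa_s\big),
\]
where $\log_+=\max\{\log,0\}$. The best outcome within a budget $p\ge0$ is
\begin{equation}\label{eq:T}
T_p=T_p(\pi,\kappa)=\max\big\{\|F_\pi(x)\|:\ x\text{ a move},\ \Act(x)\le p\big\}.
\end{equation}
Our main result, Theorem~\ref{thm:main}, says that \emph{the value which $\|f(\pi)\|$ exceeds with probability $e^{-p}$ is, up to constants, a value that $T_p$ reaches with constant probability.}

Each ingredient of \eqref{eq:T} accounts for one mechanism. About $N/2$ pairs have price zero, and on these the constraint $\sum x_s^2\le p$ produces Gaussian deviations. Among $\mu N$ given pairs, the $j$-th cheapest costs about $\log_+(j/\mu)$. Summing over $j\le t$ produces the Poisson exponent $t\log(t/\mu)$. Finally, the matching constraint reflects sampling without replacement.

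\subsection{Motivation}

The tail of a permutation statistic is the $p$-value of a permutation test. Such statistics have been studied since \citet{Dan}, and they also govern estimation error in randomized experiments. Normal approximation of DIPS is treated by \citet{ZBCL} and \citet{BC}, and moderate deviations by \citet{LSX}.

Outside the normal range the known results are mainly upper bounds. For $d=1$, including suprema, see \citet{Cha}, \citet{APS} and \citet{Pol}. \citet{SS} cover multilinear forms on multislices, and \citet{KL} prove hypercontractivity for global functions on $\cS_N$. The closest work, and our starting point, is \citet{ZXDH}. They use decoupling and randomization to prove Bernstein, Hanson--Wright and Bennett inequalities for real DIPS. These bounds have a prescribed shape, and they leave open how large the tail of a given statistic really is.

For Gaussian variables that question has a classical answer. If $P$ is a Banach-valued polynomial of degree $d$ and $g$ is a standard Gaussian vector, then the $L_p$ norm of $P(g)$ is comparable to $\Er\sup_{|x|_2^2\le p}\|P(g+x)\|$ \citep{Bor,AG}. This is the point of departure for the explicit estimates of \citet{Lat}. For U-statistics of general independent variables, the inequalities of \citet{GLZ} and \citet{Ada} are sharp only up to logarithmic factors. Theorem~\ref{thm:main} is the counterpart of Borell's theorem on $\cS_N$, with the Euclidean ball replaced by the random set $\{\Act\le p\}$. To our knowledge it is the first two-sided estimate for general permutation statistics that loses no logarithm. As in Borell's theorem, the answer is a random maximum. We evaluate the tail in deterministic terms for positive semidefinite DIPS, but not for all arrays.

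Several ideas are borrowed. Estimating the size of a set family by optimizing random weights is due to \citet{BS}, and Lemma~\ref{lem:price} uses the induction of \citet{Tal}. Random partitions combined with hypercontractivity come from \citet{dlPMS}, and \citet{ZXDH} use random partitions for permutations. Recovering a value of a polynomial from values at random points is the self-correction method of \citet{Lip}. The upper bound in Theorem~\ref{thm:psd} uses a PAC-Bayesian argument in the style of \citet{AA}.

The rest of this section specializes to DIPS and gives examples. Section~\ref{sec:main} states the general theorems, Section~\ref{sec:proofs} proves them, and Section~\ref{sec:lemmas} proves the lemmas.

\subsection{Double-indexed statistics}

Define the discrete gradient and Hessian of $Q_w$ at $\pi$ by
\[
g_s=Q_w(\pi\tau_s)-Q_w(\pi),\qquad
h_{ss'}=Q_w(\pi\tau_s\tau_{s'})-Q_w(\pi\tau_s)-Q_w(\pi\tau_{s'})+Q_w(\pi),
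\]
with $h_{ss'}=0$ when $s$ and $s'$ intersect. For a center $b\in\Rb$, put
\[
H_p=|Q_w(\pi)-b|+\max_{\Act(x)\le p}\Big|\sum_s g_sx_s\Big|+\max_{\Act(x)\le p}\Big|\sum_{s,s'}h_{ss'}x_sx_{s'}\Big|,
\]
where $x$ ranges over moves.

\begin{theorem}[A two-sided combinatorial Hanson--Wright inequality]\label{thm:HW}
For each $\delta\in(0,1)$ there is $K=K(\delta)$ such that, for all $N$, $w$, $b$, $p\ge0$ and $t>0$,
\begin{align*}
\Prb(|Q_w-b|\ge Kt)&\le e^{-p}\qquad\text{whenever }\Prb\big(H_{(1+\delta)p+K}\ge t\big)<1/K,\\
\Prb(|Q_w-b|\ge t/K)&\ge K^{-1}e^{-(1+\delta)p}\,\Prb(H_p\ge t).
\end{align*}
\end{theorem}

Take $Q_w=\sum c_{ij}a_{\pi(i)\pi(j)}$ with symmetric matrices $\C$ and $\A$, and let $\A^\sigma=[a_{\sigma(i)\sigma(j)}]$. For disjoint pairs,
\[
h_{\{i,i'\}\{j,j'\}}=2\,(c_{ij}-c_{ij'}-c_{i'j}+c_{i'j'})\,(a^\pi_{ij}-a^\pi_{ij'}-a^\pi_{i'j}+a^\pi_{i'j'}).
\]
The inequality of \citet{ZXDH} contains the worst-case Hadamard product $\max_\sigma\|\C\circ\A^\sigma\|_{\sf op}$. Theorem~\ref{thm:HW} identifies its sharp replacement: the Hadamard product of double differences, at one typical permutation, tested only on affordable moves.

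The next result is deterministic. For a doubly stochastic $N\times N$ matrix $\X=[x_{ik}]$, put $\Ent(\X)=\sum_{i,k}x_{ik}\log(Nx_{ik})$. Let $\cB_p$ be the set of such matrices with $\Ent(\X)\le p$.

\begin{theorem}[Positive semidefinite statistics]\label{thm:psd}
Let $w(i,j,k,l)=\langle v_{ik},v_{jl}\rangle$, where the $v_{ik}$ lie in a Hilbert space and have zero row and column sums. Put
\[
\Phi_p=\max_{\X\in\cB_p}\Big\{\sum_{i,j,k,l}w(i,j,k,l)\,x_{ik}x_{jl}+\sum_{i,k}w(i,i,k,k)\,x_{ik}\Big\}.
\]
There is a universal constant $K$ such that
\[
\Prb(Q_w>K\Phi_p)\le e^{-p}\quad(p\ge1),\qquad
\Prb(Q_w\ge\Phi_p/K)\ge e^{-p}\quad(p\ge2\log N+K).
\]
\end{theorem}

\subsection{Examples in nonparametric statistics}

\begin{example}[Kernel tests]
The V-statistic forms of the Hilbert--Schmidt independence criterion, distance covariance and maximum mean discrepancy are multiples of $\sum c_{ij}a_{\pi(i)\pi(j)}$, with $\C$ and $\A$ doubly centered and positive semidefinite. By Theorem~\ref{thm:psd}, for $p\ge2\log N+K$ the permutation critical value of this sum at level $e^{-p}$ has the exact order
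\[
\max_{\X\in\cB_p}\Big\{\operatorname{tr}(\C\X\A\X^\top)+\sum_{i,k}c_{ii}x_{ik}a_{kk}\Big\}.
\]
Upper bounds on such critical values are the main tool in the power analysis of \citet{KBW}.
\end{example}

\begin{example}[Graph correlations, maxima and patterns]
The statistic of \citet{FR} counts the edges shared by two graphs after one of them is relabeled by $\pi$. Theorem~\ref{thm:HW} applies to any two graphs, however sparse or irregular. The largest absolute value among several DIPS, as in scan statistics and multiple testing, is the norm of an $\ell_\infty$-valued statistic of order two. The number of occurrences of a pattern of length $d$ has order $d$. Theorem~\ref{thm:main} covers both, with constants that depend neither on $N$ nor on the number of statistics.
\end{example}

\subsection{An example in causal inference}

In a completely randomized experiment the treated set is $\mathcal T=\{i:\pi(i)\le N_1\}$. Put $r_1=N_1/N\in(0,1)$ and $r_0=1-r_1$. The quadratic bias terms of regression adjustment in \citet{LD} are DIPS, so Theorem~\ref{thm:HW} describes their tails for every design matrix and allocation.

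For covariate vectors $z_i$ with $\sum z_i=0$, the imbalance $\|\sum_{i\in\mathcal T}z_i\|^2$ falls under Theorem~\ref{thm:psd}, with $v_{ik}=(\one\{k\le N_1\}-r_1)z_i$. The objective depends on $\X$ only through $y_i=\sum_{k\le N_1}x_{ik}$. Given $y$, the entropy is smallest when each row is constant within each arm. Hence
\[
\Phi_p=\max_y\Big\{\Big\|\sum_iy_iz_i\Big\|^2+\sum_i\|z_i\|^2\big(r_0^2y_i+r_1^2(1-y_i)\big)\Big\}.
\]
Here $y\in[0,1]^N$ satisfies $\sum y_i=N_1$ and $\sum_i\{y_i\log(y_i/r_1)+(1-y_i)\log((1-y_i)/r_0)\}\le p$.

\section{Main results}\label{sec:main}

From now on $f$ has order $d$ and $\delta\in(0,1)$. The positive constants $c$, $C$ and $N_0$ depend only on $d$ and $\delta$, and may change from line to line. We write $\one_S\in\Rb^{\cE}$ for the indicator of a set of pairs.

For a matching $S$, let $\partial_Sf(\sigma)=\sum_{A\subset S}(-1)^{|S\setminus A|}f(\sigma\tau_A)$. If $|S|>d$, each term of \eqref{eq:f} is unaffected by some transposition in $S$, so $\partial_Sf=0$. Therefore
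\begin{equation}\label{eq:F}
F_\sigma(x)=\sum_{k=0}^dF^{(k)}_\sigma(x),\qquad
F^{(k)}_\sigma(x)=\sum_{S\text{ matching},\,|S|=k}\partial_Sf(\sigma)\prod_{s\in S}x_s .
\end{equation}
This formula defines $F_\sigma$ on all of $\Rb^{\cE}$, and $F_\sigma$ is affine in each coordinate. If a matching $\xi$ shares no point with the support of a move $x$, then
\begin{equation}\label{eq:shift}
F_\sigma(\one_\xi+x)=F_{\sigma\tau_\xi}(x).
\end{equation}

The upper tail bound rests on two results. The first says that a rare value of $f$ can be seen in a single round of transpositions from a constant fraction of all permutations. That fraction does not depend on how rare the value is.

\begin{theorem}[Typical starting points]\label{thm:start}
Let $N\ge N_0$, $p\ge0$, and suppose that $\Prb(\|f(\pi)\|\ge t)\ge e^{-p}$. Then for at least $cN!$ permutations $\sigma$ there is an integer $m$ such that a uniformly random matching $S$ of size $m$ satisfies
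\begin{equation}\label{eq:start}
\Prb\big(\|f(\sigma\tau_S)\|\ge ct\big)\ge ce^{-p}.
\end{equation}
\end{theorem}

The second result handles linear functions of a random matching.

\begin{theorem}[Linear forms]\label{thm:linear}
Let $N\ge N_0$, let $I,J\subset[N]$ be disjoint sets of size at least $N/(4d)$, and let $\cF$ be the set of pairs joining $I$ to $J$. There is a random matching $\zeta\subset\cF$, independent of the prices and with law depending only on $N,I,J$, that has the following property. Put
\[
\cZ(u)=\{\one_\zeta\}\cup\big\{\text{moves }x:\ \supp x\subset\cF,\ \Act(x)\le(1+\delta)u+C\big\}.
\]
Let $S\subset\cF$ be a uniformly random matching of any given size. For every seminorm on $\Rb^{\cF}$ and all $u\ge1$ and $t>0$,
\[
\Prb(\|\one_S\|\ge t)\ge e^{-u}\quad\Longrightarrow\quad\Prb\Big(\max_{z\in\cZ(u)}\|z\|\ge ct\Big)\ge c .
\]
\end{theorem}

We can now state the main theorem.

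\begin{theorem}[Least-action principle]\label{thm:main}
For all $d\ge1$ and $\delta\in(0,1)$ there is $K=K(d,\delta)\ge1$ such that the following hold for every $N$, every normed-space-valued permutation statistic $f$ of order $d$, and all $p\ge0$ and $t>0$.
\begin{enumerate}
\item[(i)] If $\Prb(\|f(\pi)\|\ge t)\ge e^{-p}$, then $\Prb\big(T_{(1+\delta)p+K}\ge t/K\big)\ge1/K$.
\item[(ii)] $\Prb(\|f(\pi)\|\ge t/K)\ge K^{-1}e^{-(1+\delta)p}\,\Prb(T_p\ge t)$.
\end{enumerate}
\end{theorem}

To see this as a variational principle, let $\mathsf I(t)=-\log\Prb(\|f(\pi)\|\ge t)$ be the tail exponent. Let $\mathsf J(t)=\inf\{p:\Prb(T_p\ge t)\ge1/K\}$ be the typical least action needed to reach level $t$. Then
\[
\mathsf J(t/K)\le(1+\delta)\,\mathsf I(t)+K,\qquad \mathsf I(t/K)\le(1+\delta)\,\mathsf J(t)+2\log K .
\]

For a random vector $Y$, write $\|Y\|_p=(\Er\|Y\|^p)^{1/p}$ and $q_p(Y)=\sup\{t\ge0:\Prb(\|Y\|\ge t)\ge e^{-p}\}$. We abbreviate $f(\pi)$ to $f$.

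\begin{corollary}[Regularity of tails]\label{cor:reg}
If $v\ge p\ge(1+\delta)d\log N+C$, then
\[
q_v(f)\le C(v/p)^d\,q_p(f),
\]
and $q_p(f)$, $\|f\|_p$ and $\Er T_p$ are within a factor $C$ of one another. Moreover,
\[
\|f\|_v\le C(v/p)^d\|f\|_p\qquad\text{for all }v\ge p\ge\max\{1,\log N\}.
\]
\end{corollary}

Thus, at probabilities below $N^{-(1+\delta)d}$, the moment method is sharp for every statistic of order $d$. The threshold $d\log N$ cannot be lowered, as the indicator of $\{\pi(i)=i\text{ for all }i\le d\}$ shows. The last inequality needs no globalness assumption, in contrast with \citet{KL}.

The constants do not depend on $N$, so the theorem passes to independent variables. Let $X_1,\dots,X_n$ be independent, and let $\Psi=\sum_{i_1,\dots,i_d}h_{i_1\dots i_d}(X_{i_1},\dots,X_{i_d})$ take values in a separable Banach space. For each $i$, take independent copies $X_{i1},X_{i2},\dots$ of $X_i$ and the points $\Lambda_{i1}<\Lambda_{i2}<\cdots$ of an independent unit-rate Poisson process. A move now selects a set $A\subset[n]$ and, for each $i\in A$, an index $l_i$ and a number $x_i\in[0,1]$. Its action is $\sum_{i\in A}(x_i^2+\log_+\Lambda_{il_i})$. Its outcome is the average of $\Psi$ over independent coins that replace $X_i$ by $X_{il_i}$ with probability $x_i$. Let $T_p$ be the largest norm of an outcome with action at most $p$.

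\begin{corollary}[U-statistics]\label{cor:U}
With this $T_p$, Theorem~\ref{thm:main} holds for $\Psi$ in place of $f(\pi)$. No degeneracy or integrability is required.
\end{corollary}

\section{Proofs of the main results}\label{sec:proofs}

Below, $\eps_i$ and $\eps_s$ are independent uniform signs, independent of everything else. For $0<L\le N$, let $\Gamma_L\subset\cE$ contain each pair independently with probability $L/N$. For $\Gamma\subset\cE$, let $\iso(\Gamma)$ be the matching formed by the pairs of $\Gamma$ that meet no other pair of $\Gamma$.

We use two elementary principles.
\begin{enumerate}
\item[(E)] Let $X$ and $Y$ be independent. Suppose that an event $\mathcal D$ satisfies $\Prb(\mathcal D\mid X)\ge\beta$ on an event $\mathcal A$ determined by $X$. Then $\Prb(\mathcal D\mid Y)\ge\beta\Prb(\mathcal A)/2$ with probability at least $\beta/2$.
\item[(M)] Let $Y,W\ge0$, $u\ge1$ and $\beta\le1$. Suppose that $\Er[Y^u\mid W]\le W^u$ and $\Prb(Y\ge t)\ge\beta e^{-u}$. Then $\Prb(W\ge\beta t/(2e))\ge\beta e^{-u}/2$.
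\end{enumerate}
For (E), note that the variable $\Prb(\mathcal D\mid\mathcal A,Y)\in[0,1]$ has mean at least $\beta$. For (M), apply Markov's inequality conditionally on $W$.

\subsection{Auxiliary lemmas}

All vectors in the lemmas lie in an arbitrary normed space.

\begin{lemma}\label{lem:interp}
(a) Let $P$ be a vector-valued polynomial of degree at most $d$ in $k$ real variables. Fix a product grid with $d+1$ points in each coordinate. Each coefficient of $P$ has norm at most the maximum of $\|P\|$ on the grid, times a constant that depends only on the grid.

(b) If $P$ has degree at most $d$ on $\{0,1\}^r$, then $\|P(1,\dots,1)\|\le(2r+1)^d\max\{\|P(y)\|:\sum y_a\le d\}$.
\end{lemma}

\begin{lemma}\label{lem:anti}
Consider independent, finitely valued variables whose atoms all have probability at least $\alpha$. Let $Y$ be a sum of vector-valued terms, each depending on at most $D$ of these variables. Then $\Prb(\|Y\|\ge\|\Er Y\|/2)$ is bounded below by a positive constant that depends only on $\alpha$ and $D$.
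\end{lemma}

\begin{lemma}\label{lem:rad}
Let $Y=\sum_i\eps_ib_i$ be a finite sum and $u\ge1$. With universal constants, $\Prb(\|Y\|\ge\Er\|Y\|/2)\ge c$ and
\[
\|Y\|_u\le C\,\Er\|Y\|+C\max\Big\{\Big\|\sum_ix_ib_i\Big\|:\ x_i\in[0,1],\ \sum_ix_i^2\le u\Big\}.
\]
\end{lemma}

\begin{lemma}\label{lem:sym}
(a) Let $\alpha,\alpha'$ be independent and uniform on $\cS_n$, and let $Z(\alpha)=\sum_ib(i,\alpha(i))$. Then
\[
\Prb\big(\|Z(\alpha)-Z(\alpha')\|\ge t\big)\le16\,\Prb\Big(\Big\|\sum_i\eps_ib(i,\alpha(i))\Big\|\ge t/8\Big).
\]
(b) Let $n\ge4$ and $u\ge1$, and let $A\subset[n]$ be a uniformly random set of size $m$. Then
\[
\Big\|\sum_{i\in A}b_i\Big\|_u\le\Big\|\sum_{i=1}^nb_i\Big\|+2\Big\|\sum_{i=1}^n\eps_ib_i\Big\|_u .
\]
\end{lemma}

\begin{lemma}\label{lem:surgery}
Put $r=2d+2$ and $n=\lfloor N/r\rfloor$, and assume $N\ge2r^2$. Let $\rho\in\cS_N$ consist of $j\ge r-d$ cycles of length $n$, together with fixed points. For every cycle type $\lambda$ that has a part of size at least $N-N/(4r)$, there is a matching $S$ such that $\rho\tau_S$ has type $\lambda$.
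\end{lemma}

\begin{lemma}\label{lem:price}
For every nonempty family $\cW$ of subsets of $\cE$,
\[
\Er\exp\Big(\min_{A\in\cW}\sum_{s\in A}\kappa_s\Big)\le\frac1{\Prb(\Gamma_{1/2}\text{ contains a member of }\cW)} .
\]
\end{lemma}

Call a function $R\ge0$ on matchings \emph{admissible} if it is nondecreasing under inclusion and has the following property. Let $S'$ be a random subset of a matching $S$. Suppose that, for $A\subset S$ with $|A|\le d$, the probability $\Prb(A\subset S')$ depends only on $|A|$ and is at least $\beta$. Then $\Er R(S')\ge\beta R(S)$.

\begin{lemma}\label{lem:iso}
Let $R$ be admissible, $N\ge2L$, and $\beta=e^{-4dL}$. Then
\[
\Prb\big(R(\iso(\Gamma_L))\ge\beta t/2\big)\ge\frac\beta2\,\Prb\big(\Gamma_L\text{ contains a matching $S$ with }R(S)\ge t\big).
\]
\end{lemma}

\begin{lemma}\label{lem:perm}
Let $[b_{ik}]$ be a real matrix. With maxima taken over doubly stochastic matrices,
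\[
\max_{\X}\Big\{\sum b_{ik}x_{ik}-\Ent(\X)\Big\}\le\log\Er\exp\Big(\sum_ib_{i\pi(i)}\Big)\le\max_{\X}\Big\{\sum b_{ik}x_{ik}-\tfrac12\Ent(\X)\Big\}.
\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:start}}

Let $\alpha$ be uniform on the set $\{\|f\|\ge t\}$, so that each of its atoms has probability at most $e^p/N!$. Take $r$ and $n$ as in Lemma~\ref{lem:surgery}. Independently of $\alpha$, choose $r$ disjoint $n$-cycles uniformly at random. For $B\subset[r]$, let $\rho_B$ be the product of the cycles indexed by $B$.

The value $\alpha\rho_B(i)$ depends on $B$ only through the index of the cycle containing $i$. Hence $f(\alpha\rho_B)$ is a polynomial of degree at most $d$ in the variables $\one\{a\notin B\}$, $a\in[r]$. Since $\rho_\emptyset$ is the identity, Lemma~\ref{lem:interp}(b) gives $\max_{|B|\ge r-d}\|f(\alpha\rho_B)\|\ge c_1t$, with $c_1=(2r+1)^{-d}$. So for some fixed $B$ with $|B|\ge r-d$, the permutation $\rho=\rho_B$ satisfies
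\begin{equation}\label{eq:query}
\Prb\big(\|f(\alpha\rho)\|\ge c_1t\big)\ge2^{-r}.
\end{equation}

Let $\mathcal L\subset\cS_N$ be the set of permutations with a cycle of length at least $N-N/(4r)$. The cycle of $\pi$ through a given point has uniformly distributed length, so $\Prb(\pi\in\mathcal L)\ge1/(4r)$. Let $\lambda$ be the cycle type of an independent uniform element of $\mathcal L$. Choose $S$ uniformly among the matchings for which $\rho\tau_S$ has type $\lambda$; these exist by Lemma~\ref{lem:surgery}.

The pair $(\rho,S)$ is independent of $\alpha$, and its law is invariant under relabeling of $[N]$. Thus $\rho\tau_S$ is uniform on $\mathcal L$, and $S$ is uniform given its size. Put $\pi^*=\alpha\rho\tau_S$. For every $\sigma\in\cS_N$ and every matching $M$,
\[
\Prb(\pi^*=\sigma)\le\frac{4r}{N!},\qquad \Prb(\pi^*=\sigma,\ S=M)\le\frac{e^p}{N!}\,\Prb(S=M).
\]
The first bound follows by conditioning on $\alpha$, and the second by conditioning on $(\rho,S)$.

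Let $\mathcal G$ be the set of $\sigma$ with $\Prb(\|f(\sigma\tau_S)\|\ge c_1t)\ge2^{-r-1}e^{-p}$. Since $\pi^*\tau_S=\alpha\rho$, inequality \eqref{eq:query} and the second bound give $2^{-r}\le\Prb(\pi^*\in\mathcal G)+2^{-r-1}$. The first bound then gives $|\mathcal G|\ge2^{-r-1}N!/(4r)$. For each $\sigma\in\mathcal G$, conditioning on a suitable value of $|S|$ yields \eqref{eq:start}. \qed

\subsection{Proof of Theorem \ref{thm:linear}}

Assume $n=|I|\le|J|$, and let $M\subset\cF$ be a uniformly random matching of size $n$. Define $\zeta$ by a fair coin. It is either an independent copy of $M$, or a uniformly random subset of an independent copy of $\cF\cap\iso(\Gamma_3)$. For a matching $A$, put
\[
R_u(A)=\Big\|\sum_{s\in A\cap\cF}\eps_s\one_{\{s\}}\Big\|_u ,
\]
where the expectation is over the signs only. The function $R_u$ is nondecreasing and subadditive, and $R_1$ is admissible by Jensen's inequality.

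\paragraph{Step 1: symmetrization.}
Realize $S$ as a uniformly random subset of $M$ of the given size. Lemma~\ref{lem:sym}(b), applied conditionally on $M$, and principle (M) give
\[
\Prb\big(\|\one_M\|+2R_u(M)\ge ct\big)\ge ce^{-u}.
\]
Hence either
\begin{equation}\label{eq:RM}
\Prb\big(R_u(M)\ge ct\big)\ge ce^{-u},
\end{equation}
or $\Prb(\|\one_M\|\ge2t')\ge ce^{-u}$ for some $t'\ge ct$. Consider the second case. If $\Prb(\|\one_M\|\ge t')\ge1/2$, the theorem follows from the definition of $\zeta$. Otherwise an independent copy $M'$ satisfies $\Prb(\|\one_M-\one_{M'}\|\ge t')\ge ce^{-u}$. After adding $|J|-|I|$ rows of zeros, $\one_M$ has the form of $Z(\alpha)$ in Lemma~\ref{lem:sym}(a). That lemma and (M) again give \eqref{eq:RM}. So we may assume \eqref{eq:RM}.

\paragraph{Step 2: passing to independent pairs.}
Let $m_0=\lceil N/(256d^2)\rceil\le n$. Order $M$ at random and cover it by at most $256d^2$ blocks of $m_0$ consecutive pairs. By subadditivity, \eqref{eq:RM} also holds for a uniformly random matching of size $m_0$ in $\cF$.

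The size of $\cF\cap\iso(\Gamma_{1/2})$ is at most $N$, and its mean is at least
\[
\frac{|I||J|}{2N}\Big(1-\frac1{2N}\Big)^{2N}\ge\frac N{128d^2}.
\]
So with probability at least $c$, the set $\cF\cap\Gamma_{1/2}$ contains a matching of size $m_0$. On this event choose one uniformly. By symmetry under permutations of $I$ and of $J$, it is conditionally uniform among all such matchings in $\cF$. Therefore, with probability at least $ce^{-u}$, the set $\Gamma_{1/2}$ contains a matching $A\subset\cF$ with $R_u(A)\ge ct$.

\paragraph{Step 3: introducing the prices.}
By Lemma~\ref{lem:price} and Markov's inequality, with probability at least $1/2$ there is a matching $A\subset\cF$ with
\[
R_u(A)\ge ct,\qquad\sum_{s\in A}\kappa_s\le u+C .
\]
Let $A_0=\{s\in A:\kappa_s\le1\}$ and $A_1=A\setminus A_0$, so that $|A_1|\le u+C$. Bound $R_u(A_0)$ by Lemma~\ref{lem:rad}, and bound $R_u(A_1)$ by $2\max_{B\subset A_1}\|\one_B\|$. This gives
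\[
ct\le R_1(A_0)+\max\Big\{\|x\|:\ x\in[0,1]^A,\ \sum_sx_s^2\le u+C\Big\}.
\]
For each $x$ in this maximum, the move $\sqrt\delta\,x$ has action at most $(1+\delta)(u+C)$, so it belongs to $\cZ(u)$.

Consequently, either the conclusion of the theorem holds, or $R_1(A_0)\ge ct$ with probability at least $1/4$. In the latter case, note that $A_0$ is contained in $\{s:U_s\le3/N\}$, which is a copy of $\Gamma_3$. Lemma~\ref{lem:iso} gives $\Prb(R_1(\iso(\Gamma_3))\ge ct)\ge c$. By Lemma~\ref{lem:rad}, the randomly signed sum over $\cF\cap\iso(\Gamma_3)$ then has seminorm at least $ct$ with probability at least $c$. This sum is the difference of the indicators of two subsets, each uniformly random. Hence $\Prb(\|\one_\zeta\|\ge ct)\ge c$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

We have $\|f(\pi)\|\le T_p\le\max\|f\|$, and $\|f(\pi)\|$ attains its maximum with probability at least $1/N!$. This proves both parts for $N<N_0$, so assume $N\ge N_0$. It is enough to take $\delta\le1/2$ and to prove the theorem with $1+4\delta$ in place of $1+\delta$.

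\paragraph{Part (i), Step 1: a change of base point.}
Color the points of $[N]$ independently and uniformly with $2d$ colors. For $a\in[d]$, let $\cF_a$ be the set of pairs joining colors $2a-1$ and $2a$. Call the coloring \emph{balanced} if every color occurs at least $N/(4d)$ times. By Chebyshev's inequality this fails with probability at most $16d^2/N$.

For a balanced coloring, take independent matchings $\zeta_a\subset\cF_a$ as in Theorem~\ref{thm:linear}, with associated sets $\cZ_a(u)$. Given the coloring, the families $\cZ_1(\cdot),\dots,\cZ_d(\cdot)$ are independent. Draw $\theta'_1,\dots,\theta'_d$ independently and uniformly from $\Theta=\{0,1/d,\dots,1\}$. Form a matching $\xi$ by retaining each pair of $\zeta_a$ independently with probability $\theta'_a$. For an unbalanced coloring, set $\xi=\emptyset$.

Since $\pi$ is independent of $(\xi,\kappa)$, the pair $(\pi\tau_\xi,\kappa)$ has the same law as $(\pi,\kappa)$. By Theorem~\ref{thm:start}, it therefore suffices to fix $\sigma$ and $m$ satisfying \eqref{eq:start} and to prove
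\begin{equation}\label{eq:goal}
\Prb\big(T_{(1+4\delta)p+C}(\sigma\tau_\xi,\kappa)\ge ct\big)\ge c .
\end{equation}

\paragraph{Step 2: decoupling.}
We have $f(\sigma\tau_S)=F_\sigma(\one_S)$. So for some $k\le d$,
\[
\Prb\big(\|F^{(k)}_\sigma(\one_S)\|\ge ct\big)\ge ce^{-p}.
\]
If $k=0$, then $\|f(\sigma)\|\ge ct$, and \eqref{eq:goal} holds because $\Prb(\xi=\emptyset)\ge c$. Let $k\ge1$. For $z_a\in\Rb^{\cF_a}$, define the multilinear form
\[
G(z_1,\dots,z_k)=\sum_{s_1\in\cF_1,\dots,s_k\in\cF_k}\partial_{\{s_1,\dots,s_k\}}f(\sigma)\,z_1(s_1)\cdots z_k(s_k),
\]
and put $S_a=S\cap\cF_a$. For fixed $S$, the vector $G(\one_{S_1},\dots,\one_{S_k})$ is a sum of terms that each depend on $2k$ colors. Its mean over colorings is $k!(2d^2)^{-k}F^{(k)}_\sigma(\one_S)$. Apply Lemma~\ref{lem:anti}, discard the unbalanced colorings by taking $N_0$ large, and use (E). With probability at least $c$, the coloring is balanced and
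\begin{equation}\label{eq:dec}
\Prb_S\big(\|G(\one_{S_1},\dots,\one_{S_k})\|\ge ct\big)\ge ce^{-p}.
\end{equation}

Fix such a coloring. The law of $S$ is invariant under color-preserving relabelings. So, given their sizes, $S_1,\dots,S_k$ are independent uniform matchings in $\cF_1,\dots,\cF_k$. We condition on sizes for which \eqref{eq:dec} remains true.

\paragraph{Step 3: replacing the matchings one at a time.}
We claim the following for $j=0,\dots,k$. With probability at least $c$ over $\cZ_1,\dots,\cZ_j$, there are integers $u_1,\dots,u_j\ge1$ such that
\begin{equation}\label{eq:ind}
\Prb_{S_{j+1},\dots,S_k}\Big(\max_{z_a\in\cZ_a(u_a),\,a\le j}\|G(z_1,\dots,z_j,\one_{S_{j+1}},\dots,\one_{S_k})\|\ge ct\Big)\ge c\,e^{-p+(1-\delta)(u_1+\dots+u_j)}.
\end{equation}
The case $j=0$ is \eqref{eq:dec}. Suppose that \eqref{eq:ind} holds for some $j<k$, and denote its right side by $\beta$. Let $Y$ be the conditional probability of the event in \eqref{eq:ind} given $S_{j+2},\dots,S_k$. Then
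\[
\beta\le\Er Y\le\sum_{u\ge1}e^{1-u}\,\Prb(Y\ge e^{-u}).
\]
Since $\sum_{u\ge1}e^{-\delta u}<1/\delta$, some integer $u=u_{j+1}\ge1$ satisfies
\[
\Prb(Y\ge e^{-u})\ge(\delta/e)\,\beta\,e^{(1-\delta)u}.
\]
For each $(S_{j+2},\dots,S_k)$ with $Y\ge e^{-u}$, apply Theorem~\ref{thm:linear} to the seminorm
\[
z\longmapsto\max_{z_a\in\cZ_a(u_a),\,a\le j}\|G(z_1,\dots,z_j,z,\one_{S_{j+2}},\dots,\one_{S_k})\| .
\]
Its maximum over $\cZ_{j+1}(u)$ is at least $ct$ with probability at least $c$. Principle (E), applied to $(S_{j+2},\dots,S_k)$ and $\cZ_{j+1}$, gives the claim for $j+1$.

For $j=k$, the left side of \eqref{eq:ind} is a positive indicator, so it equals one. Hence, with probability at least $c$, there are $z_a\in\cZ_a(u_a)$ such that
\begin{equation}\label{eq:end}
\|G(z_1,\dots,z_k)\|\ge ct,\qquad u_1+\dots+u_k\le\frac{p+C}{1-\delta}.
\end{equation}

\paragraph{Step 4: assembling one move.}
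By \eqref{eq:F}, the vector $G(z_1,\dots,z_k)$ is the coefficient of $\theta_1\cdots\theta_k$ in $F_\sigma(\sum_a\theta_az_a)$. Lemma~\ref{lem:interp}(a) gives $\theta\in\Theta^k$ with $\|F_\sigma(\sum_a\theta_az_a)\|\ge ct$. Let $B$ be the set of $a\le k$ with $z_a=\one_{\zeta_a}$, and put $x=\sum_{a\le k,\,a\notin B}\theta_az_a$. Different $\cF_a$ involve disjoint sets of points, so $x$ is a move. By \eqref{eq:end},
\[
\Act(x)\le\frac{1+\delta}{1-\delta}\,p+C\le(1+4\delta)p+C .
\]

With conditional probability $(d+1)^{-d}$, we have $\theta'_a=\theta_a$ for $a\in B$ and $\theta'_a=0$ for all other $a$. In that case $F_\sigma(\sum_a\theta_az_a)$ is the mean of $F_\sigma(\one_\xi+x)$ over the coins that define $\xi$. Each nondegenerate coin has atoms of probability at least $1/d$. By Lemma~\ref{lem:anti}, $\|F_\sigma(\one_\xi+x)\|\ge ct$ with conditional probability at least $c$. The matching $\xi$ shares no point with $\supp x$, so \eqref{eq:shift} proves \eqref{eq:goal}.

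\paragraph{Part (ii), Step 1: removing the prices.}
Let $\Gamma$ retain each pair $s$ independently with probability $e^{-(1+\delta)\kappa_s}$. Averaged over the prices, $\Gamma$ is a copy of $\Gamma_L$ with
\[
L\le1+\int_1^\infty y^{-1-\delta}\,dy=1+1/\delta .
\]
Let $M=\iso(\Gamma)$. Draw $\theta'$ uniformly from $\Theta'=\{(d+j)/(4d):0\le j\le d\}$. Let $\xi$ retain each pair of $M$ independently with probability $\theta'$. Again $\pi\tau_\xi$ is uniform. So it suffices to prove, for each fixed $\sigma$, that
\begin{equation}\label{eq:goal2}
\Prb\big(\|f(\sigma\tau_\xi)\|\ge ct\big)\ge c\,e^{-(1+2\delta)p}\,\omega,\qquad\text{where }\omega=\Prb\big(T_p(\sigma,\kappa)\ge t\big).
\end{equation}

For a matching $S$, put
\[
R(S)=\max_{0\le k\le d}\ \max\Big\{\|F^{(k)}_\sigma(x)\|:\ x\in[0,1]^S,\ \sum_sx_s^2\le p\Big\}.
\]
This function is admissible. Indeed, if $\Prb(A\subset S')=\beta_k$ whenever $|A|=k$, then the restriction $x'$ of $x$ to $S'$ satisfies $\Er F^{(k)}_\sigma(x')=\beta_kF^{(k)}_\sigma(x)$.

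When $T_p(\sigma,\kappa)\ge t$, the support $S$ of an optimal move has $R(S)\ge t/(d+1)$ and total price at most $p$. It therefore lies in $\Gamma$ with conditional probability at least $e^{-(1+\delta)p}$. By Lemma~\ref{lem:iso},
\begin{equation}\label{eq:RMlow}
\Prb\big(R(M)\ge ct\big)\ge c\,e^{-(1+\delta)p}\,\omega .
\end{equation}

\paragraph{Step 2: tilting the coins.}
Fix $M$ with $R(M)\ge ct$, and let $k$ and $x$ attain the maximum. The vector $F^{(k)}_\sigma(x)$ is the coefficient of $\theta^0h^k$ in $F_\sigma(\theta\one_M+hx)$. Lemma~\ref{lem:interp}(a) gives $\theta\in\Theta'$ and $0\le h\le\sqrt\delta/4$ with $\|F_\sigma(\theta\one_M+hx)\|\ge ct$.

Let $\nu$ be the law under which $\xi$ retains each $s\in M$ independently with probability $\theta+hx_s\in[1/4,3/4]$. Under $\nu$, the mean of $f(\sigma\tau_\xi)$ is $F_\sigma(\theta\one_M+hx)$. By Lemma~\ref{lem:anti}, the event $\{\|f(\sigma\tau_\xi)\|\ge ct\}$ has $\nu$-probability at least $c$. The density of $\nu$ with respect to the law of $\xi$ given $\theta'=\theta$ has second moment
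\[
\prod_{s\in M}\Big(1+\frac{h^2x_s^2}{\theta(1-\theta)}\Big)\le e^{\delta p}.
\]
By the Cauchy--Schwarz inequality, the same event has probability at least $ce^{-\delta p}$ given $M$. Together with \eqref{eq:RMlow}, this proves \eqref{eq:goal2}. \qed

\subsection{Proof of Corollary \ref{cor:reg}}

Let $p_0=d(1+\log N)$. We first show that
\begin{equation}\label{eq:Tdouble}
T_v\le C(v/p)^d\,T_p\qquad(v\ge p\ge p_0).
\end{equation}
A single pair contributes at most $1+\log N\le p/d$ to the action. By greedy merging, a move of action at most $v$ is a sum of $r\le1+2dv/p$ moves $x_a$ with disjoint supports and action at most $p/d$ each. Any $d$ of them add up to a move of action at most $p$. Lemma~\ref{lem:interp}(b), applied to $y\mapsto F_\pi(\sum y_ax_a)$, gives \eqref{eq:Tdouble}.

With $u_0=\log K$, Theorem~\ref{thm:main} yields
\begin{equation}\label{eq:quant}
q_v(f)\le Kq_{u_0}(T_{2v+K}),\qquad q_u(T_p)\le Kq_{(1+\delta)p+u+u_0}(f).
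\end{equation}
Let $v\ge p\ge(1+\delta)p_0+2u_0$, and put $p'=(p-2u_0)/(1+\delta)$. Then $p'\ge p_0$ and $p\ge p'\ge cp$. Combining \eqref{eq:Tdouble} and \eqref{eq:quant},
\begin{equation}\label{eq:chain}
q_v(f)\le C(v/p)^d\,q_{u_0}(T_{p'})\le C(v/p)^d\,q_p(f).
\end{equation}

For any bounded $Y$ we have $\|Y\|_v^v=\int_0^\infty q_u(Y)^ve^{-u}\,du$ and $q_u(Y)\le e^{u/v}\|Y\|_v$. Integrating \eqref{eq:chain} gives
\begin{equation}\label{eq:mom}
\|f\|_v\le C(v/p)^d\,q_p(f)\le C(v/p)^d\|f\|_p .
\end{equation}
Integrating the second inequality of \eqref{eq:quant} and using \eqref{eq:chain} gives $\Er T_p\le Cq_p(f)$. Conversely, \eqref{eq:chain} gives $q_p(f)\le Cq_{u_0}(T_p)\le C\,\Er T_p$.

Finally, let $v\ge p\ge\max\{1,\log N\}$. Apply the first inequality of \eqref{eq:mom} with $p_1=Cp$ and $\max\{v,p_1\}$ in place of $p$ and $v$. Then use $q_{p_1}(f)\le e^C\|f\|_p$. \qed

\subsection{Proof of Corollary \ref{cor:U}}

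For $N>n$, let $Y=(Y_{ik})_{i\le n,\,k\le N}$ have independent entries, with $Y_{ik}$ distributed as $X_i$. Let $f(\sigma)$ be $\Psi$ evaluated at $(Y_{i\sigma(i)})_{i\le n}$. Given $Y$, this is a permutation statistic of order $d$. Unconditionally, $f(\pi)$ has the law of $\Psi$.

Fix a budget $b$ and let $N\to\infty$. Only pairs that meet $[n]$ and satisfy $NU_s\le e^b$ matter. With probability tending to one, each of them joins some $i\le n$ to a point $j>n$, and these points $j$ are distinct. Such a transposition replaces $Y_{i\pi(i)}$ by the independent copy $Y_{i\pi(j)}$. The point sets $\{NU_{\{i,j\}}:j>n\}\cap[0,e^b]$ converge in total variation to independent Poisson processes. Hence the variable \eqref{eq:T} with budget $b$ converges in total variation to the $T_b$ of the corollary.

Part (ii) follows by averaging over $Y$ and passing to the limit. For part (i), note that two independent permutations have disjoint images of $[n]$ with probability tending to one. By the second moment method, $\Prb(\|f(\pi)\|\ge t\mid Y)\to\Prb(\|\Psi\|\ge t)$ in probability. Now apply Theorem~\ref{thm:main}(i) given $Y$, with $p+1$ in place of $p$, pass to the limit, and enlarge $K$. \qed

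\subsection{Proof of Theorem \ref{thm:HW}}

For $f=Q_w-b$, formula \eqref{eq:F} reads
\[
F_\pi(x)=f(\pi)+\sum_sg_sx_s+\tfrac12\sum_{s,s'}h_{ss'}x_sx_{s'}.
\]
So $T_p\le H_p$. Since $\Act(\theta x)\le\Act(x)$ for $\theta\in[0,1]$, Lemma~\ref{lem:interp}(a) applied to $\theta\mapsto F_\pi(\theta x)$ gives $H_p\le CT_p$. Now apply Theorem~\ref{thm:main}. \qed

\subsection{Proof of Theorem \ref{thm:psd}}

Here all constants are universal, and we may assume that the Hilbert space has finite dimension. Put
\[
Z=\sum_iv_{i\pi(i)},\qquad W=\sum_i\|v_{i\pi(i)}\|^2,\qquad v(\X)=\sum_{i,k}x_{ik}v_{ik}.
\]
Then $Q_w=\|Z\|^2$ and $\Phi_p=\max_{\cB_p}\{\|v(\X)\|^2+\sum x_{ik}\|v_{ik}\|^2\}$.

\paragraph{Upper bound.}
Let $\psi(y)=\max_{\cB_p}\langle y,v(\X)\rangle$. The matrix with all entries $1/N$ has $\Ent=0$ and $v=0$, so $\psi\ge0$. Mixing with that matrix and using the convexity of $\Ent$ shows that
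\[
\langle y,v(\X)\rangle\le\big(1+\Ent(\X)/p\big)\psi(y)
\]
for every doubly stochastic $\X$. If $\psi(y)>0$, Lemma~\ref{lem:perm} gives $\Er\exp\{p\langle y,Z\rangle/(2\psi(y))\}\le e^{p/2}$. Hence $\|\langle y,Z\rangle_+\|_p\le2\psi(y)$, and this also holds when $\psi(y)=0$.

Take $y=g$, an independent standard Gaussian vector. The function $\psi$ is $\sqrt{\Phi_p}$-Lipschitz, so Gaussian concentration gives
\[
c\sqrt p\,\|Z\|_p\le\|\langle g,Z\rangle_+\|_p\le2\|\psi(g)\|_p\le2\,\Er\psi(g)+C\sqrt{p\Phi_p}.
\]
Let $\X(g)\in\cB_p$ be a measurable maximizer for $\psi(g)$. Given $g$, draw $Y_1,\dots,Y_N$ independently with $\Prb(Y_i=k\mid g)=x_{ik}(g)$, and put $V=\sum_iv_{iY_i}$. Then $\Er\langle g,V\rangle=\Er\psi(g)$ and $\Er\|V\|^2\le\Phi_p$.

The law of $(g,Y)$ has relative entropy at most $p$ with respect to the product of the Gaussian law and the uniform law on $[N]^N$. Under that product, $\exp\{\lambda\langle g,V\rangle-\lambda^2\|V\|^2/2\}$ has mean one. The Gibbs variational inequality gives $\lambda\,\Er\psi(g)-\lambda^2\Phi_p/2\le p$ for all $\lambda>0$. So $\Er\psi(g)\le\sqrt{2p\Phi_p}$. Thus $\|Z\|_p\le C\sqrt{\Phi_p}$, and Markov's inequality gives the first assertion.

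\paragraph{Lower bound.}
Let $p\ge2\log N+K$ and $\X\in\cB_p$. For a real statistic $\ell=\sum_ib_{i\pi(i)}$, Corollary~\ref{cor:reg} gives $q_u(\ell)\le C\max\{1,u/p\}\,q_p(\ell)$ for all $u$. If $q_p(\ell)>0$, take $\lambda=p/(2Cq_p(\ell))$. Then
\[
\Er e^{\lambda|\ell|}\le\int_0^\infty e^{\max\{u,p\}/2-u}\,du\le e^{2p},
\]
and Lemma~\ref{lem:perm} yields $\sum b_{ik}x_{ik}\le Cq_p(\ell)$. If $q_p(\ell)=0$, then $\ell$ vanishes identically and the same bound holds. Taking $\ell=\langle y,Z\rangle$ for unit vectors $y$, and then $\ell=W$, we obtain
\begin{equation}\label{eq:Phi}
\Phi_p\le Cq_p(Z)^2+Cq_p(W).
\end{equation}

Write $\partial_sZ=Z(\pi\tau_s)-Z(\pi)$. The row and column sums vanish, so
\[
\frac1N\sum_{j\ne i}\partial_{\{i,j\}}Z=-v_{i\pi(i)}-\frac ZN .
\]
Let $M$ be an independent, uniformly random matching of size $\lfloor N/2\rfloor$. It contains each pair with probability at least $1/N$. By Jensen's inequality,
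\[
2\,\Er_M\sum_{s\in M}\|\partial_sZ\|^2\ge\sum_i\|v_{i\pi(i)}+Z/N\|^2=W+\frac{3\|Z\|^2}N\ge W .
\]
For fixed $M$, replacing $\pi$ by $\pi\tau_A$ with $A\subset M$ changes the sign of $\partial_sZ$ for $s\in A$ and leaves the other terms unchanged. So $\sum_{s\in M}\eps_s\partial_sZ$ has the law of $Z(\pi\tau_M)-Z(\pi)$. Its second moment over the signs is $\sum_{s\in M}\|\partial_sZ\|^2$, whence $\|W\|_{p/2}\le8\|Z\|_p^2$.

By Corollary~\ref{cor:reg}, $q_p(W)\le e^2\|W\|_{p/2}\le Cq_p(Z)^2$. Now \eqref{eq:Phi} gives $\Phi_p\le Cq_p(Q_w)$, which is the second assertion. \qed

\section{Proofs of auxiliary lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma \ref{lem:interp}}

Part (a) is Lagrange interpolation in each variable. For (b), write $P$ in multilinear form. A coefficient of degree $k\le d$ is a signed sum of $2^k$ values at points with at most $k$ ones. The value $P(1,\dots,1)$ is the sum of all coefficients, and $\sum_{k\le d}\binom rk2^k\le(2r+1)^d$. \qed

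\subsection{Proof of Lemma \ref{lem:anti}}

By applying a norming functional for $\Er Y$, we may assume that $Y$ is real. Hypercontractivity on finite product spaces \citep[Chapter 10]{OD} gives $\|Y\|_4\le C_1\|Y\|_2$, with $C_1$ depending only on $\alpha$ and $D$. H\"older's inequality gives $\|Y\|_2\le C_1^2\|Y\|_1$. The Paley--Zygmund inequality then gives $\Prb(|Y|\ge\Er|Y|/2)\ge1/(4C_1^4)$. \qed

\subsection{Proof of Lemma \ref{lem:rad}}

\citet{DMS} proved that $\|Y\|_u$ is comparable, with universal constants, to $\Er\|Y\|+\sup_{\|\phi\|\le1}K_{1,2}((\phi(b_i))_i,\sqrt u)$. Here $\phi$ ranges over linear functionals and $K_{1,2}$ is the $K$-functional of the couple $(\ell_1,\ell_2)$. By duality,
\[
K_{1,2}(a,\sqrt u)=\max\Big\{\sum_ia_ix_i:\ |x_i|\le1,\ \sum_ix_i^2\le u\Big\}.
\]
Splitting $x$ into positive and negative parts gives the moment bound. The probability bound follows from Kahane's inequality $\|Y\|_2\le C\|Y\|_1$ and the Paley--Zygmund inequality. \qed

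\subsection{Proof of Lemma \ref{lem:sym}}

(a) Every permutation is a product of two involutions. So we can write $\alpha^{-1}\alpha'=\tau_M\tau_{M'}$, with matchings $M$ and $M'$ determined by $\alpha^{-1}\alpha'$ and hence independent of $\alpha$. Given $M$ and $M'$, both $\alpha$ and $\alpha\tau_M$ are uniform. It therefore suffices to bound $\Prb(\|Z(\alpha\tau_M)-Z(\alpha)\|\ge t/2)$, for fixed $M$, by half of the claimed bound.

This difference equals $\sum_{s\in M}\Delta_s$, where
\[
\Delta_{\{i,j\}}=b(i,\alpha(j))+b(j,\alpha(i))-b(i,\alpha(i))-b(j,\alpha(j)).
\]
Replacing $\alpha$ by $\alpha\tau_A$ with $A\subset M$ changes the sign of $\Delta_s$ for $s\in A$ and leaves the other terms unchanged. So the difference has the law of $\sum_s\eps_s\Delta_s$. This splits into four sums, each distributed as $\sum_{i\in B}\eps_ib(i,\alpha(i))$ for some fixed $B\subset[n]$. By symmetry of the signs, the tail of such a sum is at most twice the tail of the full sum. A union bound over the four sums finishes the proof.

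(b) We may assume $0<m<n$. Order $[n]$ at random. Let $A$ consist of the first $m$ points and $B$ of the first $k$ points, where $k$ is an independent $\mathrm{Bin}(n,1/2)$ variable. Then $\eps=2\one_B-1$ is a vector of independent uniform signs. A direct computation gives $\Er[\eps\mid A]=2\beta(\one_A-m/n)$, where
\[
\beta=\Er\min\Big\{\frac km,\frac{n-k}{n-m}\Big\}\ge\frac12-\frac{\Er|k-n/2|}n\ge\frac14 .
\]
Jensen's inequality gives $\|\sum_{i\in A}b_i-\frac mn\sum_ib_i\|_u\le2\|\sum_i\eps_ib_i\|_u$, and the claim follows. \qed

\subsection{Proof of Lemma \ref{lem:surgery}}

Right multiplication by a transposition merges two cycles if its points lie in different cycles. If its points are $i$ and $\rho^k(i)$ in the same cycle, it splits off the cycle $(\rho(i),\dots,\rho^k(i))$.

Let $k_1,k_2,\dots$ be the parts of $\lambda$ other than the largest. Then $\sum_a(k_a+1)\le N/(2r)<n$. So the first $n$-cycle of $\rho$ contains disjoint arcs of $k_a+1$ consecutive points, and at least one further point. Transposing the endpoints of each arc splits off cycles of lengths $k_1,k_2,\dots$.

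Next, join the remainder of the first cycle and the other $j-1$ long cycles in a chain. This uses the spare point of the first cycle and at most two points of each other cycle. At least $(j-1)(n-2)\ge(d+1)(n-2)$ points of the merged cycle are still unused. The number of fixed points of $\rho$ is $N-jn<dn+r$, and $dn+r\le(d+1)(n-2)$ because $n\ge2r$. Transpose each fixed point with its own unused point. All the transpositions are disjoint, and the resulting permutation has type $\lambda$. \qed

\subsection{Proof of Lemma \ref{lem:price}}

Put $\gamma=1/(2N)$. We use induction on the number of pairs that occur in members of $\cW$. If there are none, both sides equal one. Otherwise fix such a pair $s$, and put
\[
\cW_0=\{A\in\cW:s\notin A\},\qquad\cW_1=\{A\setminus\{s\}:A\in\cW\}.
\]
Let $P,P_0,P_1$ be the probabilities, and $D,D_0,D_1$ the minimal prices, associated with $\cW,\cW_0,\cW_1$. If $\cW_0$ is empty, set $P_0=0$ and $D_0=\infty$. Then $P=\gamma P_1+(1-\gamma)P_0$ and $D\le\min\{D_0,\kappa_s+D_1\}$.

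With $z=P_1/P_0\in[1,\infty]$, the induction hypothesis gives
\[
\Er e^D\le\frac{\Er\min\{z,e^{\kappa_s}\}}{P_1}=\frac1{P_1}\Big(1+\int_1^z(1-2\gamma y)_+\,dy\Big).
\]
Let $\varphi(y)=y/(1+\gamma(y-1))$, so that $\varphi(1)=1$ and $\varphi(z)=P_1/P$. For $y\ge1$,
\[
\varphi'(y)=\frac{1-\gamma}{(1+\gamma(y-1))^2}\ge(1-\gamma)\big(1-2\gamma(y-1)\big)_+\ge(1-2\gamma y)_+ .
\]
Hence $\Er e^D\le\varphi(z)/P_1=1/P$. \qed

\subsection{Proof of Lemma \ref{lem:iso}}

List the matchings with $R\ge t$ as $S_1,S_2,\dots$. Condition on $S_j\subset\Gamma_L$, and put $S'=S_j\cap\iso(\Gamma_L)$. A set $A\subset S_j$ lies in $S'$ exactly when $\Gamma_L$ avoids every pair outside $S_j$ that meets a pair of $A$. The number of such pairs depends only on $|A|$ and is at most $2|A|N$. So for $|A|\le d$, the probability that $A\subset S'$ depends only on $|A|$ and is at least $(1-L/N)^{2dN}\ge\beta$.

By admissibility, $\Er R(S')\ge\beta R(S_j)$. Since $R(S')\le R(S_j)$, the event $\{R(S')\ge\beta t/2\}$ has conditional probability at least $\beta/2$. This event is decreasing in the pairs outside $S_j$. So is the event that $\Gamma_L$ contains none of $S_1,\dots,S_{j-1}$. By the inequality of \citet{Har}, decreasing events are positively correlated under a product measure. Therefore
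\[
\Prb\big(R(S')\ge\beta t/2\ \big|\ S_j\text{ is the first listed matching in }\Gamma_L\big)\ge\beta/2 .
\]
Since $R(\iso(\Gamma_L))\ge R(S')$, summing over $j$ completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:perm}}

By Sinkhorn's scaling theorem, $e^{b_{ik}}=\alpha_i\beta_ky_{ik}$ with positive $\alpha_i,\beta_k$ and a doubly stochastic matrix $[y_{ik}]$. The permanent of a doubly stochastic matrix is at least $N!/N^N$ \citep{Ego,Fal}. So for every doubly stochastic $\X$,
\[
\log\Er e^{\sum b_{i\pi(i)}}\ge\log\prod_i\alpha_i\beta_i-N\log N=\sum_{i,k}x_{ik}\big(b_{ik}-\log(Ny_{ik})\big)\ge\sum_{i,k}b_{ik}x_{ik}-\Ent(\X).
\]
The last step is the nonnegativity of relative entropy in each row.

For the upper bound, let $\mu(\sigma)$ be proportional to $\exp\sum_ib_{i\sigma(i)}$, and put $x_{ik}=\mu\{\sigma(i)=k\}$. Let $D$ be the relative entropy of $\mu$ with respect to the uniform law. The logarithm in the lemma equals $\sum b_{ik}x_{ik}-D$. \citet{CLL} proved that
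\[
\Er\prod_i\phi_i(\pi(i))\le\prod_i\Big(\frac1N\sum_k\phi_i(k)^2\Big)^{1/2}
\]
for all nonnegative functions $\phi_i$. For $\phi_i(k)=\sqrt{Nx_{ik}}$ the right side equals one. The Gibbs variational inequality then gives $\Ent(\X)/2\le D$. \qed

{\small
\begin{thebibliography}{99}
\bibitem[Adamczak(2006)]{Ada} Adamczak, R. (2006). Moment inequalities for U-statistics. \emph{Ann. Probab.} 34, 2288--2314.
\bibitem[Adamczak et al.(2022)]{APS} Adamczak, R., Polaczyk, B. and Strzelecki, M. (2022). Modified log-Sobolev inequalities, Beckner inequalities and moment estimates. \emph{J. Funct. Anal.} 282, 109349.
\bibitem[Aden-Ali(2025)]{AA} Aden-Ali, I. (2025). On the injective norm of sums of random tensors and the moments of Gaussian chaoses. arXiv:2503.10580.
\bibitem[Arcones and Gin\'e(1993)]{AG} Arcones, M. and Gin\'e, E. (1993). On decoupling, series expansions, and tail behavior of chaos processes. \emph{J. Theoret. Probab.} 6, 101--122.
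\bibitem[Barbour and Chen(2005)]{BC} Barbour, A. D. and Chen, L. H. Y. (2005). The permutation distribution of matrix correlation statistics. In \emph{Stein's Method and Applications}. World Scientific.
\bibitem[Barvinok and Samorodnitsky(2007)]{BS} Barvinok, A. and Samorodnitsky, A. (2007). Random weighting, asymptotic counting, and inverse isoperimetry. \emph{Israel J. Math.} 158, 159--191.
\bibitem[Borell(1984)]{Bor} Borell, C. (1984). On the Taylor series of a Wiener polynomial. Seminar notes, Case Western Reserve University.
\bibitem[Carlen et al.(2006)]{CLL} Carlen, E., Lieb, E. H. and Loss, M. (2006). An inequality of Hadamard type for permanents. \emph{Methods Appl. Anal.} 13, 1--17.
\bibitem[Chatterjee(2007)]{Cha} Chatterjee, S. (2007). Stein's method for concentration inequalities. \emph{Probab. Theory Related Fields} 138, 305--321.
\bibitem[Daniels(1944)]{Dan} Daniels, H. E. (1944). The relation between measures of correlation in the universe of sample permutations. \emph{Biometrika} 33, 129--135.
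\bibitem[de la Pe\~na and Montgomery-Smith(1995)]{dlPMS} de la Pe\~na, V. H. and Montgomery-Smith, S. J. (1995). Decoupling inequalities for the tail probabilities of multivariate U-statistics. \emph{Ann. Probab.} 23, 806--816.
\bibitem[Dilworth and Montgomery-Smith(1993)]{DMS} Dilworth, S. J. and Montgomery-Smith, S. J. (1993). The distribution of vector-valued Rademacher series. \emph{Ann. Probab.} 21, 2046--2052.
\bibitem[Egorychev(1981)]{Ego} Egorychev, G. P. (1981). The solution of van der Waerden's problem for permanents. \emph{Adv. Math.} 42, 299--305.
\bibitem[Falikman(1981)]{Fal} Falikman, D. I. (1981). Proof of the van der Waerden conjecture on the permanent of a doubly stochastic matrix. \emph{Mat. Zametki} 29, 931--938.
\bibitem[Friedman and Rafsky(1983)]{FR} Friedman, J. H. and Rafsky, L. C. (1983). Graph-theoretic measures of multivariate association and prediction. \emph{Ann. Statist.} 11, 377--391.
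\bibitem[Gin\'e et al.(2000)]{GLZ} Gin\'e, E., Lata{\l}a, R. and Zinn, J. (2000). Exponential and moment inequalities for U-statistics. In \emph{High Dimensional Probability II}, 13--38. Birkh\"auser.
\bibitem[Harris(1960)]{Har} Harris, T. E. (1960). A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.} 56, 13--20.
\bibitem[Hoeffding(1951)]{Hoe} Hoeffding, W. (1951). A combinatorial central limit theorem. \emph{Ann. Math. Statist.} 22, 558--566.
\bibitem[Keevash and Lifshitz(2023)]{KL} Keevash, P. and Lifshitz, N. (2023). Sharp hypercontractivity for symmetric groups and its applications. arXiv:2307.15030.
\bibitem[Kim et al.(2022)]{KBW} Kim, I., Balakrishnan, S. and Wasserman, L. (2022). Minimax optimality of permutation tests. \emph{Ann. Statist.} 50, 225--251.
\bibitem[Lata{\l}a(2006)]{Lat} Lata{\l}a, R. (2006). Estimates of moments and tails of Gaussian chaoses. \emph{Ann. Probab.} 34, 2315--2331.
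\bibitem[Lei and Ding(2021)]{LD} Lei, L. and Ding, P. (2021). Regression adjustment in completely randomized experiments with a diverging number of covariates. \emph{Biometrika} 108, 815--828.
\bibitem[Lipton(1991)]{Lip} Lipton, R. J. (1991). New directions in testing. In \emph{Distributed Computing and Cryptography}, 191--202. Amer. Math. Soc.
\bibitem[Liu et al.(2026)]{LSX} Liu, S., Shao, Q. and Xu, J. (2026). Cram\'er-type moderate deviation for double index permutation statistics. arXiv:2603.25459.
\bibitem[O'Donnell(2014)]{OD} O'Donnell, R. (2014). \emph{Analysis of Boolean Functions}. Cambridge University Press.
\bibitem[Polaczyk(2023)]{Pol} Polaczyk, B. (2023). Concentration bounds for sampling without replacement and Hoeffding statistics. arXiv:2301.03096.
\bibitem[Sambale and Sinulis(2022)]{SS} Sambale, H. and Sinulis, A. (2022). Concentration inequalities on the multislice and for sampling without replacement. \emph{J. Theoret. Probab.} 35, 2712--2737.
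\bibitem[Talagrand(1995)]{Tal} Talagrand, M. (1995). Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. IH\'ES} 81, 73--205.
\bibitem[Zhao et al.(1997)]{ZBCL} Zhao, L., Bai, Z., Chao, C.-C. and Liang, W.-Q. (1997). Error bound in a central limit theorem of double-indexed permutation statistics. \emph{Ann. Statist.} 25, 2210--2227.
\bibitem[Zou et al.(2026)]{ZXDH} Zou, M., Xu, J., Ding, P. and Han, F. (2026). Decoupling and randomization for double-indexed permutation statistics. arXiv:2601.20018.
\end{thebibliography}
}

\end{document}
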